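\documentclass[graybox]{svmult}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\vf}{\varphi}
\newcommand{\ka}{\kappa}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\allowdisplaybreaks

\begin{document}

\title*{Rotating Gravitational Condensate Stars with a Regular Interior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\abstract{A rotating gravastar is constructed in closed form for every spin $|a|<M$.
The Kerr exterior is joined on its horizon to a real analytic, conformally flat interior,
which becomes the de Sitter interior of Mazur and Mottola at $a=0$. The earlier rotating
solution with a null surface was limited to second order in the spin and was singular at
the center. The new interior solves Einstein's equations with a canonical scalar field,
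whose potential is a position dependent vacuum energy. All spins at a given surface area
also solve a single two-scalar theory with a positive kinetic term and no spin dependent
coupling. The surface stress tensor is obtained exactly. The null energy condition holds
everywhere, surface included, for all $|a|<M$, and the interior obeys the dominant energy
condition precisely when $|a|\le\sqrt3M/2$. For $a\neq0$ the interior has no physical
tachyonic normal mode. As in the non-rotating classical limit, the surface is
infinitesimally thin and its own dynamics is not specified.}

\section{The Issue of the Interior of a Rotating Gravastar}
\label{sec:issue}

In 1973 L.~Smarr worked out the intrinsic geometry of the Kerr horizon~\cite{Smarr}.
Rotation flattens it, and for $|a|>\sqrt3M/2$ its curvature is negative near the poles.
For a gravitational condensate star this geometry is a boundary condition, since the
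horizon is replaced by a physical surface, and whatever lies inside must fit that surface.

Without rotation the fit is simple. In the classical limit of the proposal of P.~O.~Mazur
and E.~Mottola~\cite{MM04,MM15}, a static patch of de Sitter (dS) space with $p=-\rho$
meets the Schwarzschild exterior on a round null surface, which is a horizon of both.
The two surface gravities are equal and opposite, and their difference gives a finite
surface tension. A microscopic origin for this surface is proposed in \cite{Review,EM25}.

P.~Beltracchi, P.~Gondolo and Mottola extended the junction conditions to rotating
horizons~\cite{BGM1}, and solved the field equations to second order in the angular
momentum $J$~\cite{BGM2}. They found that the exterior must be Kerr, and that if $p=-\rho$
is retained the interior Weyl tensor diverges like $J^2/r^5$. An independent perturbative
attempt to join a regular dS interior to Kerr failed at third order~\cite{RR}. The
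review~\cite{Review} suggests that the eq.~of state must be relaxed. It leaves open
whether a regular interior then exists, and whether the exterior can remain Kerr at rapid
rotation.

Other constructions give up one or another of the defining properties of a gravastar.
The metrics of \cite{ID} interpolate between dS and Kerr across a layer of finite width,
with a stress tensor read off from the metric and energy conditions established in the
outer part of the layer. The rotating frozen star~\cite{BM} has no dS interior, and has a
mild central singularity which its authors describe as removable. The interiors of
\cite{Ovalle} are black holes with an inner horizon, and the exterior of the rotating
black shell~\cite{DG} differs from Kerr. The construction closest to the one below is that
of V.~P.~Frolov and A.~V.~Frolov~\cite{FF}, who joined the Kerr horizon to a non-rotating
geometry by a null shell carrying all of $J$. Their inner region is the vacuum interior
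of a distorted black hole.

\begin{svgraybox}
This article shows that for every $M>0$ and $|a|<M$:
\begin{enumerate}
\item The metric (\ref{metric}) is real analytic and static on a ball. Its boundary is
a Killing horizon isometric to that of Kerr (Sec.~\ref{sec:int}).
\item It solves Einstein's eqs.~with one canonical scalar field. It also solves the
eqs.~of the two-scalar action (\ref{action}), whose only parameter is the surface area
(Secs.~\ref{sec:int} and \ref{sec:action}).
\item It can be joined to the Kerr exterior so that the null energy condition holds
everywhere, including the surface. If $|a|\le\sqrt3M/2$, the dominant energy condition
holds inside and the weak energy condition holds everywhere (Sec.~\ref{sec:junction}).
\item For $a\ne0$ its linear modes contain no tachyon other than coordinate
transformations (Sec.~\ref{sec:modes}).
\end{enumerate}
\end{svgraybox}

\noindent
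Appendix A shows that the scalar potential and the bound $\sqrt3M/2$ are both forced by
the Kerr geometry if the interior is conformally flat. Units with $G=c=1$ are used.

\section{The Proposed Solution: An Exact Interior at Any Spin}
\label{sec:int}

\subsection{The Kerr Horizon}

Let $r_+=M+\sqrt{M^2-a^2}$ and $R^2=r_+^2+a^2=2Mr_+$. The horizon has area $4\pi R^2$,
angular velocity $\Omega=a/R^2$ and surface gravity $\ka=(r_+-M)/R^2$. Its shape depends
only on
\be
b\equiv\frac{a^2}{R^2}=\frac12\left(1-\sqrt{1-\frac{a^2}{M^2}}\,\right),
\qquad \sigma\equiv1-b\,.
\ee
Thus $|a|<M$ corresponds to $0\le b<\frac12$, and $|a|=\sqrt3M/2$ to $b=\frac14$. Define
\be
z(x)=\frac1{\sigma+bx^2}\,,\qquad f(x)=(1-x^2)\,z\,,
\label{zf}
\ee
so that $1\le z\le1/\sigma$ for $|x|\le1$, and
\be
bf=z-1\,,\qquad \frac{dz}{dx}=-2bxz^2\,,\qquad \frac{df}{dx}=-2xz^2\,.
\label{ids}
\ee
With $x=\cos\theta$ and the corotating angle $\psi$, the horizon metric is~\cite{Smarr}
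\be
ds_H^2=R^2\left(\frac{dx^2}{f}+f\,d\psi^2\right).
\label{hor}
\ee

\subsection{The Interior Metric}

The idea is to replace the circle $d\psi^2$ in (\ref{hor}) by three dimensional dS space,
whose own horizon is a circle. To do this regularly at the poles, start from the unit
hyperboloid $-T^2+Y^2+X_1^2+X_2^2+x^2=1$, with induced metric $ds^2_{\rm dS}$, and set
\be
ds^2=R^2\left\{z\,ds^2_{\rm dS}-b\,(1+z)\,dx^2\right\}.
\label{metric}
\ee
Since $z(x)$ is positive and analytic for all real $x$, this tensor is analytic on the
whole hyperboloid. The dS norm of $dx$ is $1-x^2$, so the ratio of the determinant of
(\ref{metric}) to that of $ds^2_{\rm dS}$ is $R^8z^3\,[z-b(1+z)(1-x^2)]=R^8z^2$,
which never vanishes. For $|x|<1$ one has
$ds^2_{\rm dS}=dx^2/(1-x^2)+(1-x^2)\gamma$, where $\gamma$ is the unit three dimensional
dS metric. Hence
\be
ds^2=R^2\left(\frac{dx^2}{f}+f\,\gamma\right)=dl^2+B^2\gamma\,,\qquad
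B=R\sqrt f\,,\quad dl=\frac{R\,dx}{\sqrt f}\,.
\label{warp}
\ee
This is Lorentzian, and it is conformal to the product of a line with a space of constant
curvature, so its Weyl tensor vanishes. By non-degeneracy and analyticity both properties
extend to the whole hyperboloid.

The interior of the star is the wedge $Y>|T|$. In the coordinates
\be
(T,Y)=\sqrt{1-\varrho^2}\,(\sinh\ka t,\cosh\ka t)\,,\quad
X_1+iX_2=\varrho\sin\theta\,e^{i\psi},\quad x=\varrho\cos\theta\,,
\ee
with $\psi=\phi-\Omega t$ and $0\le\varrho<1$, it reads
\begin{align}
ds^2=R^2z\,\bigg[&-(1-\varrho^2)\,\ka^2dt^2+\frac{d\varrho^2}{1-\varrho^2}
+\varrho^2d\theta^2+\varrho^2\sin^2\!\theta\,(d\phi-\Omega\,dt)^2\bigg]\nonumber\\
&-R^2b\,(1+z)\,\big[d(\varrho\cos\theta)\big]^2 .
\label{static}
\end{align}
The Killing field $k=\pa_t+\Omega\pa_\phi=\ka(Y\pa_T+T\pa_Y)$ is timelike and
hypersurface orthogonal in the wedge. There are therefore no closed timelike curves in it.
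There are no closed trapped surfaces in it either, because the product of a Killing field
with the mean curvature vector integrates to zero over any closed spacelike surface.

At $\varrho=1$ the field $k$ becomes null, and (\ref{static}) induces exactly
(\ref{hor}). The normalization of $t$ follows the rule of \cite{MM15}, that the inner
and outer surface gravities have equal magnitude. At $a=0$ one has $z=1$, $R=2M$ and
$\ka R=\frac12$. With $r=R\varrho$, (\ref{static}) is then the dS interior of
\cite{MM15}, with $-g_{tt}=\frac14(1-r^2/R^2)$.

\subsection{The Stress Tensor and Its Scalar Source}

The metric (\ref{warp}) has two sectional curvatures: $K=-\ddot B/B$ for planes containing
$\pa_l$, and $L=(1-\dot B^2)/B^2$ for planes orthogonal to it, where a dot denotes $d/dl$.
The first is also the Gauss curvature of (\ref{hor}). Since $\dot B=-xz^2$ and
$bx^2=z^{-1}-\sigma$,
\be
R^2K=4\sigma z^3-3z^2\,,\qquad R^2L=z^3-b\,(z^3+z^2+z+1)\,.
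\label{KL}
\ee
Their difference factorizes as
\be
R^2(K-L)=(z-1)\,Z\,,\qquad Z\equiv3z^2-bQ\,,\qquad Q\equiv3z^2+2z+1\,.
\label{Zdef}
\ee
Because $Q\le6z^2$ for $z\ge1$,
\be
Z\ \ge\ 3z^2(1-2b)=3z^2\sqrt{1-a^2/M^2}\ >0\,,
\label{Zpos}
\ee
with equality in the first step at the poles. The Einstein tensor is
\be
G_{\mu\nu}=-(2K+L)\,g_{\mu\nu}+2(K-L)\,\pa_\mu l\,\pa_\nu l
=-(2K+L)\,g_{\mu\nu}+2bZ\,\pa_\mu x\,\pa_\nu x\,.
\label{Ein}
\ee
The last form is valid at the poles as well. The energy density, the pressure
$p_\parallel$ along $\pa_l$, and the pressure $p_\perp$ in the two remaining directions
are
\be
8\pi\rho=2K+L\,,\qquad 8\pi p_\parallel=-3L\,,\qquad p_\perp=-\rho\,.
\ee
The vacuum eq.~of state is thus relaxed in one direction only, and
$\rho+p_\parallel\ge0$ by (\ref{Zpos}).

Now define a scalar field and a vacuum energy by
\be
\vf=\int_0^x\!\sqrt{bZ}\,dx\,,\qquad \Lambda=K+2L=\frac{V}{R^2}\,,\qquad
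V\equiv6z^3-3z^2-2b\,(3z^3+z^2+z+1)\,.
\label{phiV}
\ee
For $0<b<\frac12$ the map $x\mapsto\vf$ is analytic, with positive derivative on a
neighborhood of $[-1,1]$. So $\Lambda$ is an analytic function of $\vf$. Since
$(\pa\vf)^2=K-L$, eq.~(\ref{Ein}) becomes
\be
G_{\mu\nu}=2\,\pa_\mu\vf\,\pa_\nu\vf-g_{\mu\nu}\big[(\pa\vf)^2+\Lambda(\vf)\big]\,,
\label{ES}
\ee
which is Einstein's eq.~for the canonical scalar $\vf/\sqrt{4\pi}$ with potential
$\Lambda/8\pi$. The divergence of (\ref{ES}) is
$(2\Box\vf-d\Lambda/d\vf)\,\pa_\nu\vf=0$, so the scalar eq.~holds as well.

Metrics of the form (\ref{warp}) are familiar from vacuum decay~\cite{CDL}, and
reconstructing a potential from a given $B(l)$ is a known method~\cite{DH}. What is new
here is the use of the Kerr profile for $B$, and the fact that the condition for a real
scalar field then coincides with the Kerr bound on the spin.

From (\ref{KL}), $d(R^2L)/dz=Z>0$. Hence $L$, $\Lambda=3L+(K-L)$ and $\rho$ are all
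smallest at the poles, where
\be
3L=\Lambda=8\pi\rho=3\,(1-4b)/R^2\,.
\label{pole}
\ee
For $b\le\frac14$ it follows that $K\ge L\ge0$ and $\rho\ge|p_\parallel|$, which is the
dominant energy condition. For $b>\frac14$ the energy density is negative near the poles.

\begin{svgraybox}
The interior is regular and obeys the null energy condition for all $|a|<M$. At the
center $K=1/(\sigma R)^2$ and $L=\sigma/R^2$. For slow rotation $b\simeq4J^2/R^4$ and
\be
R^2\Lambda\simeq3-12\,b\,x^2\,,\qquad 8\pi R^2(\rho+p_\parallel)\simeq6\,b\,(1-x^2)\,.
\ee
A bounded departure from $p=-\rho$ of order $J^2$ is therefore enough to remove the
singularity of \cite{BGM2}, and the exterior need not change at any spin.
\end{svgraybox}

\section{One Effective Action for All Spins}
\label{sec:action}

The vacuum energy $3/R^2$ of a non-rotating gravastar has to adjust to its size.
The potential (\ref{phiV}) depends in addition on the spin. This second dependence can be
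removed by making $b$ a dynamical field.

Let $u$ and $b$ be two scalar fields, and put $z=1/(1-b+u^2)$. Regard $Q,Z,V,K,L$ as
functions of $(u,b)$ through (\ref{KL}), (\ref{Zdef}) and (\ref{phiV}), and set
$W=\frac12uQ$. Consider
\be
S=\frac1{16\pi}\int\!d^4x\sqrt{-g}\,\left\{\mathcal R-2\alpha_\mu\alpha^\mu
-2(\pa b)^2-\frac{2V}{R^2}\right\},\qquad
\alpha=\sqrt Z\left(du+\frac WZ\,db\right),
\label{action}
\ee
where $\mathcal R$ is the Ricci scalar. The kinetic term is analytic and positive definite
on the open set $z>0,\ Z>0$. By (\ref{Zpos}) this set contains the region
$0\le b<\frac12$, $u^2\le b$. The claim is that
\be
b={\rm const.}\,,\qquad u=\sqrt b\;x\,,
\label{sol}
\ee
together with (\ref{metric}), solves all the eqs.~of (\ref{action}).

For constant $b$ one has $\alpha=d\vf$, so the Einstein eqs.~and the $u$ eq.~are those
already verified. The $b$ eq.~is
\be
2\nabla_\mu(W\pa^\mu u)=\pa_bZ\,(\pa u)^2+\pa_bV/R^2\,.
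\label{beq}
\ee
On (\ref{sol}), $R^2(\pa u)^2=z-1$ and $\sqrt{-g}\propto f\propto z-1$ in the coordinates
(\ref{warp}). For $b>0$, (\ref{beq}) is therefore equivalent to
\be
\pa_u\big[2W(z-1)^2\big]=(z-1)\big[(z-1)\,\pa_bZ+\pa_bV\big]\,.
\label{beq2}
\ee
Using $\pa_bz=z^2$,
\begin{align}
\pa_bZ&=6\sigma z^3-(3+2b)z^2-2z-1\,,\nonumber\\
\pa_bV&=18\sigma z^4-(12+4b)z^3-(2+2b)z^2-2z-2\,,
\end{align}
so the right side of (\ref{beq2}) is
\be
(z-1)(24\sigma z^4-21z^3-z^2-z-1)=24\sigma z^5-(21+24\sigma)z^4+20z^3+1\,.
\ee
On the left side $2W(z-1)^2=u\,(3z^4-4z^3+1)$. The identity
\be
\pa_u(uz^j)=(1-2j)\,z^j+2j\sigma z^{j+1}
\label{rec}
\ee
then gives the same polynomial. For $b=0$ the solution is dS space with $u=0$, where
$\pa_uV=\pa_bV=0$. This proves the claim.

\begin{svgraybox}
In the theory (\ref{action}) the spin is an integration constant. The only parameter is
$R$, just as without rotation. Even $R$ can be made an integration constant by the method
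of \cite{HT}: replace $1/R^2$ by a field $\zeta$, and add $\int\zeta\,dA$ with $A$ a
$3$-form. Varying $A$ makes $\zeta$ constant, varying $\zeta$ only determines $dA$, and
the added term has no stress tensor.
\end{svgraybox}

\section{Junction Conditions, Surface Stress \& Komar Mass}
\label{sec:junction}

As in the conformal diagram of the non-rotating gravastar~\cite{Review}, the future horizon
of the Kerr exterior is joined to the past horizon $Y+T=0$ of the interior. The other
junction is its time reverse. The scalar fields describe the condensate phase and are not
continued outside it. Their normal derivatives $k^\mu\pa_\mu u$ and $k^\mu\pa_\mu b$
vanish, which is the natural boundary condition for the action restricted to the interior.

\subsection{The Surface Stress Tensor}

On each side let $k=\pa_v$ on the horizon. Let $e_A$ be tangent to the sections of constant
$v$, with metric $q_{AB}$ given by (\ref{hor}). Let $N$ be the null normal to these sections
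with $N\cdot k=-1$, and $\theta_N$ its expansion. The rotation $1$-form $\varpi$ is defined
by $\nabla_ek=\varpi(e)\,k$ for $e$ tangent to the horizon.

Identify points with equal $(v,x,\psi)$. The induced metrics then agree, and the
Barrab\`es--Israel surface stress tensor is~\cite{BI,Poisson}
\begin{gather}
S^{\mu\nu}=\mu\,k^\mu k^\nu+j^A\big(k^\mu e_A^\nu+e_A^\mu k^\nu\big)
+\tau\,q^{AB}e_A^\mu e_B^\nu\,,\label{Sdef}\\
8\pi\mu=[\theta_N]\,,\qquad 8\pi j_A=-[\varpi_A]\,,\qquad 8\pi\tau=[\varpi(k)]\,,
\end{gather}
where $[\ \cdot\ ]$ is the exterior value minus the interior value. The stress tensor of
the shell is a positive multiple of $S^{\mu\nu}$ times a $\delta$-function. The expansion
is fixed by a standard identity for Killing horizons~\cite{ABL},
\be
\varpi(k)\,\theta_N=-K+\varpi_A\varpi^A+D_A\varpi^A+G_{\mu\nu}k^\mu N^\nu\,,
\label{IH}
\ee
with $D_A$ the connection of $q_{AB}$.

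In the interior the $1$-form $k_\mu dx^\mu$ is a constant multiple of $z\,(T\,dY-Y\,dT)$.
On $Y+T=0$ its exterior derivative is $2\,d\ln[\sqrt z\,(Y-T)]\wedge k_\mu dx^\mu$, so
$\varpi=d\ln[\sqrt z\,(Y-T)]$. Define $v$ by $\sqrt z\,(Y-T)=e^{-\ka v}$. Then
(\ref{Ein}) and (\ref{IH}) give
\be
\varpi=-\ka\,dv\,,\qquad \theta_N=-(K+L)/\ka\qquad\text{(interior).}
\ee
On the Kerr horizon (see e.g.~\cite{FF})
\be
\varpi=\ka\,dv+d\chi-\cJ\,d\psi\,,\qquad
\cJ=a f\left(\frac{r_+z}{R^2}+\ka\right)\qquad\text{(exterior),}
\ee
where $\cJ/8\pi$ is the Komar angular momentum per unit area. The function $\chi(x)$ can
be chosen at will by shifting the origin of the exterior $v$ on each generator. This is
part of the known freedom in joining two Killing horizons~\cite{ManzMars}. Applying
(\ref{IH}) with $G_{\mu\nu}=0$ and subtracting gives
\be
\tau=\frac{\ka}{4\pi}\,,\qquad 8\pi j=\cJ\,d\psi-d\chi\,,\qquad
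8\pi\ka\mu=L+\frac{\cJ^2}{B^2}+|d\chi|^2+D^2\chi\,.
\label{surf}
\ee
The surface tension $\tau$, in the terminology of \cite{MM15}, is positive and uniform.
For $\chi=0$ the mixed tangential components of (\ref{Sdef}) are those of \cite{BGM1} with
$[\ka]=2\ka$ and $[\cJ]=\cJ$. The density $\mu$ does not appear in those components,
because $k$ is orthogonal to the surface, but it is needed for the energy conditions.

\subsection{Energy Conditions on the Surface}

Since $\tau>0$, the quadratic form (\ref{Sdef}) is non-negative on all vectors if and only
if $\mu\tau\ge|j|^2$. The surface then obeys the null and weak energy conditions. From
(\ref{surf}),
\be
(8\pi)^2\big(\mu\tau-|j|^2\big)=w+|d\chi|^2+2D^2\chi\,,\qquad w\equiv2L+\frac{\cJ^2}{B^2}\,.
\label{nec}
\ee
For $b\le\frac14$ one has $L\ge0$, and $\chi=0$ suffices. For larger spins $w$ is negative
at the poles, but its average $\bar w$ over the surface is still positive, as follows.

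From $r_+^2=\sigma R^2$ and $2r_+\ka=1-2b$,
\begin{align}
R^2w&=2R^2L+(z-1)\big[\sigma z^2+(1-2b)z+\ka^2R^2\big]\nonumber\\
&=3\sigma z^3-3bz^2-z-2b+\ka^2R^2(z-1)\,.
\end{align}
The area element is $R^2dx\,d\psi$, so averages are given by $I_j=\int_0^1z^jdx$.
Integrating (\ref{rec}) gives $2\sigma I_2=1+I_1$ and $4\sigma I_3=1+3I_2$. Hence
\begin{align}
R^2\bar w&=\frac34+\frac38\,\frac{3-4b}{1-b}\,(1+I_1)-I_1-2b+\ka^2R^2(I_1-1)\nonumber\\
&\ge\frac32-2b-\frac{I_1}4\ >0\,,
\end{align}
where $3-4b\ge2(1-b)$, $b<\frac12$ and $1\le I_1\le1/\sigma<2$ have been used. Now choose
\be
2f\,\frac{d\chi}{dx}=R^2\int_{-1}^x(\bar w-w)\,dx\,.
\ee
The right side vanishes at $x=\pm1$, so $\chi$ is smooth on the sphere, and
$2D^2\chi=\bar w-w$. Then (\ref{nec}) equals $\bar w+|d\chi|^2>0$.

\subsection{Mass, Angular Momentum and Moment of Inertia}

The Komar mass and angular momentum split into volume and surface terms~\cite{BGM1}.
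The frame dragging rate in (\ref{static}) is uniform, so the interior carries no angular
momentum, and the surface carries $\frac1{8\pi}\oint\cJ\,dA=aM=J$. For the volume energy,
(\ref{ES}) gives $8\pi(\rho+p_\parallel+2p_\perp)=-2\Lambda$. Integrating over the other
two spatial coordinates leaves $\pi\ka R^4f\,dx$ as the redshifted volume element. Since
$R^2f\Lambda=2-\frac14d^2(f^2)/dx^2$,
\be
E_V=-\frac{\ka R^4}{4}\int_{-1}^1\!f\Lambda\,dx=-\ka R^2\,,\qquad
E_S=\frac1{4\pi}\oint(2\ka+\Omega\cJ)\,dA=2\ka R^2+2\Omega J\,.
\ee

\begin{svgraybox}
For every $|a|<M$ there is a joining for which the whole spacetime obeys the null energy
condition. The volume and surface energies add up to
\be
E_V+E_S=\ka R^2+2\Omega J=M\,,
\ee
which at $a=0$ is the relation $-M+2M=M$ of \cite{MM15}. The moment of inertia is exactly
$J/\Omega=MR^2$. It extends the slow rotation value in \cite{Review} to all spins.
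\end{svgraybox}

\section{Linear Modes of the Interior}
\label{sec:modes}

Take $0<b<\frac12$ and the theory (\ref{action}). Write (\ref{warp}) as
$B^2(d\eta^2+\gamma)$ with $d\eta=dx/f$, and let a prime denote $d/d\eta$. The background
satisfies
\be
\cH\equiv\frac{B'}{B}=-xz^2\,,\qquad \vf'^2=bf^2Z\,,\qquad \cH^2-\cH'=1+\vf'^2\,.
\label{bg}
\ee
Perturbations are separated into harmonics of $\gamma$, as for a single field in
\cite{GMST}. Scalar harmonics obey $\Box_\gamma\cY=m^2\cY$. If $m^2\ge0$ their Killing
energy in the static patch is non-negative, which excludes exponential growth. Vector
perturbations are not sourced by scalar fields and do not propagate.

\subsection{Tensor Modes}

Let $\delta g_{ab}=B^2h(\eta)\cY_{ab}$, with $\cY_{ab}$ transverse, traceless, and
$(\Box_\gamma-2)\cY_{ab}=m^2\cY_{ab}$. Then $(fh')'=-m^2fh$. By (\ref{bg}),
$y=\sqrt f\,h'$ obeys
\be
-y''+(1+\vf'^2)\,y=m^2y\,.
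\ee
So either $m^2\ge1$, which is the three dimensional Higuchi bound~\cite{Higuchi}, or $h$
is constant. In the latter case the perturbation solves the linearized three dimensional
Einstein eqs., and is locally pure gauge.

\subsection{Scalar Modes}

The field perturbations are resolved along and normal to the background path, following
\cite{GWBM}. The unit normal in field space is $n=\pa_b-(W/Z)\pa_u$, with $\alpha(n)=0$.
Using $u^2z^2=z-\sigma z^2$ and $z\,\pa_zZ=2Z+2b(z+1)$, where $\pa_z$ is taken at fixed
$b$, one finds
\begin{gather}
n(z)=\frac{z^3+z^2+z}{Z}\,,\qquad n(R^2L)=-1\,,\label{nL}\\
E\equiv2\,n(V)=4(z-1)\left[z+2+\frac{b\,(z+1)(z^2+z+1)}{Z}\right]\ge0\,.
\label{Edef}
\end{gather}
Define $c(u,b)$ by $i_nd\alpha=c\,\alpha$. Varying (\ref{action}) along $n$ gives
$2\Box b=2c\,\alpha^2+n(\Lambda)$. Since (\ref{sol}) is a solution for every $b$, it
follows that $n(\Lambda)=-2c\,(K-L)$. Therefore
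\be
\Box b=c\,\big[\alpha^2-(K-L)\big]\,,\qquad c=-\frac{fE}{4\vf'^2}\,.
\label{boxb}
\ee

In longitudinal gauge the traceless Einstein eq.~reduces the metric to
$B^2[(1+2\Phi)d\eta^2+(1-2\Phi)\gamma]$. Write $s=\delta b$,
$\delta\vf=\alpha(\delta u,\delta b)$, and $\Theta=R^2\,\delta[\alpha^2-(K-L)]$.
Cartan's formula gives $\delta\alpha_\eta=\delta\vf'+c\,\vf's$, and
$n(K-L)=n(\Lambda)-3n(L)$. Thus
\be
f\Theta=2\big[\vf'\delta\vf'-(\vf''-\cH\vf')\,\delta\vf-\vf'^2\Phi\big]
+(4c\,\vf'^2-3f)\,s\,.
\label{Theta}
\ee
The surfaces of constant $\eta$ are umbilic, with principal curvature
$(\cH-\Phi'-\cH\Phi)/B$. Their scalar curvature is $(6+12\Phi+4\Box_\gamma\Phi)/B^2$.
To first order $G^\eta_{\ \eta}=\Theta/R^2-3L$, and $B^2L'=2\cH\vf'^2$. With (\ref{nL}),
the Codazzi and Gauss eqs.~become
\be
\Phi'+\cH\Phi=\vf'\delta\vf\,,\qquad -2(\Box_\gamma+3)\Phi=f\,(\Theta+3s)\,.
\label{constr}
\ee

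Put $\Phi=-\frac12fX$, and eliminate $\delta\vf$ and $\Theta$ from
(\ref{boxb})--(\ref{constr}). The coefficient of the undifferentiated $X$ in the resulting
eq.~for $X$ is
\be
4\vf'^2+3\cH\frac{Z'}{Z}=4(z-1)\left[fZ+3x^2z^3\left(1+\frac{b(z+1)}Z\right)\right]=E\,,
\ee
where the last step uses $3x^2z^3=z^2+z+1-fZ$. The mode eqs.~are then
\begin{align}
m^2X&=-\frac Zf\left(\frac fZ\,X'\right)'+E\,(X-s)\,,\label{X}\\
m^2s&=-\frac1f\,(fs')'-\frac{E}{4bZ}\,\big[(m^2+3)X-3s\big]\,.\label{s}
\end{align}

Allow $m^2$ to be complex. Call a mode normalizable if $X,X',s,s'$ are square integrable
with the measure $f\,d\eta=dx$. Denote $\int_{-1}^1(\,\cdot\,)\,dx/Z$ by
$\langle\,\cdot\,\rangle$. Multiplying (\ref{X}) by $f\bar X/Z$ and (\ref{s}) by
$4bf\bar s$, and integrating over $\eta$, gives
\begin{align}
m^2\langle|X|^2\rangle&=\big\langle|X'|^2+E|X|^2-E\bar Xs\big\rangle\,,\label{i1}\\
m^2\langle4bZ|s|^2\rangle&=\big\langle4bZ|s'|^2+3E|s|^2-(m^2+3)E\bar sX\big\rangle\,.
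\label{i2}
\end{align}
Add (\ref{i2}) to three times (\ref{i1}), and subtract $m^2$ times the complex conjugate
of (\ref{i1}). The result is
\begin{align}
m^2\big\langle|X'|^2&+(3+E)|X|^2+4bZ|s|^2\big\rangle\nonumber\\
&=\big\langle|m^2X|^2+3|X'|^2+3E\,|X-s|^2+4bZ|s'|^2\big\rangle\,.
\end{align}
Hence $m^2$ is real and non-negative. It vanishes only for $X=s={\rm const.}$, the mode
that changes the spin at fixed area. The continuum lies at $m^2\ge1$, since
$f\sim e^{-2|\eta|}$ and $E\to0$ as $|\eta|\to\infty$. In the one-field theory (\ref{ES}),
$s=0$ and only (\ref{X}) remains, so (\ref{i1}) gives $m^2>0$ directly.

The traceless Einstein eq.~is empty for two kinds of harmonic. Constants are time
independent. Linear functions of the embedding coordinates have $m^2=-3$, and for these
the Gauss eq.~gives $\Theta=-3s$. Then (\ref{i2}) still holds and forces $s=0$. In the
gauge $\delta\vf=0$, the condition $\Theta=0$ removes $\delta g_{\eta\eta}$, and the
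Codazzi eq.~leaves only a conformal Killing transformation of $\gamma$. These modes are
therefore coordinate transformations of the interior.

\begin{svgraybox}
To summarize, a gravastar with an exact Kerr exterior and a regular interior exists at
every subextremal spin, with Lagrangian matter inside and no violation of the null energy
condition. The following matters are not settled by this work.
\begin{itemize}
\item The surface is null and has zero thickness, as in \cite{MM15,BGM2}. Its stress
tensor follows from the junction conditions and not from (\ref{action}). No derivation of
(\ref{action}) from the conformal anomaly is claimed.
\item Sec.~\ref{sec:modes} does not prove that the whole star is stable. The $m^2=-3$
modes displace the interior relative to its surface, and one of them grows like
$e^{\ka t}$. At $a=0$ it survives as a growing mode of $u$, since $V\simeq3-12u^2$.
Its fate, and that of a possible ergoregion instability, depend on the dynamics of the
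surface.
\item For $|a|>\sqrt3M/2$ the energy density is negative near the poles. An interior
that avoids this cannot be conformally flat.
\end{itemize}
\end{svgraybox}

\section*{Appendix A: Uniqueness Among Conformally Flat Interiors}

Let a smooth conformally flat metric have a bifurcate Killing horizon, whose bifurcation
sphere $\Sigma$ has the metric (\ref{hor}), $dl^2+B^2d\psi^2$. Let
$P_{\mu\nu}=\frac12(R_{\mu\nu}-\frac16\mathcal Rg_{\mu\nu})$. The sphere $\Sigma$ is
totally geodesic, so $K=P_{11}+P_{22}$ in an orthonormal frame tangent to it.

First allow any matter. Boost invariance makes $P_{\mu\nu}$ equal to $\nu g_{\mu\nu}$ on
the normal plane of $\Sigma$, for some function $\nu$, with no mixed components.
Then $8\pi\rho=2K+2\nu$. The null energy condition requires $P_{11},P_{22}\ge\nu$, and so
\be
8\pi\rho\le3K\qquad\text{on }\Sigma\,.
\ee
For $b>\frac14$, $K<0$ at the poles. No conformally flat interior can then obey the weak
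energy condition. By (\ref{pole}), the metric (\ref{metric}) saturates the bound there.

Next let $0<b<\frac12$, and let the source be any scalar field obeying (\ref{ES}),
invariant under the horizon and axial Killing fields, with an arbitrary potential. Then
$P_{\mu\nu}=\pa_\mu\vf\,\pa_\nu\vf+\frac12\lambda g_{\mu\nu}$, with
$3\lambda=\Lambda-(\pa\vf)^2$. The vanishing of the Cotton tensor reads
\be
\vf_{;\mu\beta}\,\vf_{,\nu}-\vf_{;\mu\nu}\,\vf_{,\beta}
+\tfrac12\big(\lambda_{,\beta}\,g_{\mu\nu}-\lambda_{,\nu}\,g_{\mu\beta}\big)=0\,.
\label{cotton}
\ee
On $\Sigma$ the gradient of $\vf$ is meridional, and $K=\dot\vf^2+\lambda$. Taking
$\mu=\beta$ azimuthal and $\nu$ meridional gives $\dot\lambda=2(\dot B/B)(K-\lambda)$.
Since $K=-\ddot B/B$, this says that $B^2\lambda+\dot B^2$ is constant. It equals $1$ at
the poles, so $\lambda=L$. Hence $\dot\vf^2=K-L$ and $\Lambda=K+2L$. The field on
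$\Sigma$, up to a sign and a shift, and the potential on its range are therefore those of
(\ref{phiV}).

Near any point of $\Sigma$ other than a pole, the gradient of $\vf$ is spacelike and
non-zero. With all indices tangent to a level surface of $\vf$, (\ref{cotton}) shows that
$\lambda$ is a function of $\vf$, and hence so is $(\pa\vf)^2$. With $\nu$ normal and the
other indices tangent, it shows that the level surfaces are umbilic, with principal
curvature $\dot B/B$. By the Gauss eq.~their sectional curvature is
$\lambda+\dot B^2/B^2=1/B^2$. The metric near that point is therefore isometric to
(\ref{warp}).

\end{document}
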